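\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\step}[2]{\medskip\noindent{\bf step #1} #2.\par\smallskip}

\title[A short proof of stable self similar blow up]{A short proof of stable self similar blow up for slightly $L^2$ supercritical NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Merle, Rapha\"el and Szeftel proved that the equation $i\partial_tu+\Delta u+|u|^{p-1}u=0$, in dimension $1\le N\le5$ and for $p$ slightly larger than $1+\frac4N$, has an open set of $H^1$ data which blow up at the self similar rate. We give a short proof of their theorem, starting from the same spectral property of the ground state. The main change is to truncate the mass in frequency rather than in space. The resulting monotonicity formula controls the whole remainder, and the sharp law for the blow up speed follows by testing the equation against one explicit function.
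\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation}

Let $1\le N\le 5$ and $p_c=1+\frac4N$. This paper concerns the Cauchy problem
\begin{equation}\label{nls}
i\partial_tu+\Delta u+|u|^{p-1}u=0,\qquad u(0)=u_0\in H^1(\R^N),
\end{equation}
for $p>p_c$ close to $p_c$. The small parameter is the critical Sobolev exponent
$$\sigma_c=\frac N2-\frac2{p-1}>0 .$$
There is a unique maximal solution $u\in C([0,T),H^1)\cap C^1([0,T),H^{-1})$, and $\|\nabla u(t)\|_{L^2}\to\infty$ as $t\to T$ if $T<\infty$, see \cite{GV,Caz}. It conserves the mass $\|u\|_{L^2}^2$, the momentum ${\rm Im}\int\nabla u\,\bar u$ and the energy
$$E(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1}.$$

\subsection{The $L^2$ critical case and the spectral property}

Let $Q_p$ be the ground state, that is, the unique positive radial $H^1$ solution of $\Delta Q_p-Q_p+Q_p^p=0$ \cite{Kw}. It is smooth and decays exponentially with all its derivatives. We write $Q=Q_{p_c}$. For $p=p_c$, the stable blow up near $Q$ follows the log-log law. This is due to Perelman \cite{P} for $N=1$ and to Merle and Rapha\"el \cite{MR1,MR2,MR3,MR4,MR5}. We use none of these dynamical results, but we do use the two coercivity properties of $Q$ on which they rest.

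Set $(f,g)={\rm Re}\int f\bar g$, $D=\frac N2+y\cdot\nabla$, and for $f=f_1+if_2\in H^1$,
\begin{gather*}
\|f\|_X^2=\int|\nabla f|^2+\int|f|^2e^{-|y|},\\
\Pi(f)=|(f,Q)|+|(f,DQ)|+|(f,yQ)|+|(f,iDQ)|+|(f,iD^2Q)|+|(f,i\nabla Q)|,\\
H(f)=\int|\nabla f|^2+\frac2N\int Q^{\frac4N-1}\,y\cdot\nabla Q\,\big(p_cf_1^2+f_2^2\big).
\end{gather*}

\medskip\noindent{\bf Spectral Property.} {\it For $1\le N\le5$ there is $c>0$ such that $H(f)\ge c\|f\|_X^2$ for all $f\in H^1$ with $\Pi(f)=0$.}

\medskip
This is proved in \cite{MR1} for $N=1$. Numerically assisted proofs are given in \cite{FMR} for $N=2,3,4$ and in \cite[Theorem 1.1]{YRZ} for $N=5$.

The second property concerns $L_+=-\Delta+1-p_cQ^{p_c-1}$ and $L_-=-\Delta+1-Q^{p_c-1}$. By \cite{W,Kw}, see also \cite{CGNT},
\begin{equation}\label{kernel}
\ker L_+={\rm span}(\nabla Q),\quad L_+\ge0\ \text{on}\ Q^\perp,\quad \ker L_-=\R Q,\quad L_-\ge0 .
\end{equation}
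Let $B(f)=(L_+f_1,f_1)+(L_-f_2,f_2)$ and suppose that $\Pi(f)=0$. Then $B(f)\ge0$. Equality forces $f_2\in\R Q$ and $L_+f_1\in\R Q$. Since $L_+DQ=-2Q$, it forces $f_1\in{\rm span}(DQ,\nabla Q)$, and then $f=0$. As $B$ is a compact perturbation of $\|\cdot\|^2_{H^1}$, it is therefore coercive on $\{\Pi=0\}$. After a finite rank projection, the two properties read: for all $f\in H^1$,
\begin{equation}\label{coer}
H(f)\ge c\|f\|_X^2-C\,\Pi(f)^2,\qquad B(f)\ge c\|f\|_{H^1}^2-C\,\Pi(f)^2 .
\end{equation}

\subsection{Earlier work on the supercritical problem}

Formal arguments and simulations \cite{SS} predict that for $p>p_c$ the stable blow up is self similar, with a length scale $\sqrt{2b(T-t)}$ where $\log\sigma_c\sim-\pi/b$. Merle, Rapha\"el and Szeftel \cite{MRS} proved this by running the log-log analysis with $\sigma_c$ as a parameter. Their proof uses a profile corrected at order $\sigma_c$, an outgoing radiation with sharp two sided bounds, a second virial estimate for the profile with its radiation, the flux of mass through a distant sphere, and Strichartz and Besov estimates for a norm above scaling. Several of these steps rely on \cite{MR2,MR3,MR4}.

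A second route goes through the exact self similar profiles of Kopell and Landman \cite{KL} and of Bahri, Martel and Rapha\"el \cite{BMR}. Li \cite{Li1,Li2,Li3} proved that the latter are asymptotically stable for $N\le10$. This gives a finer description than \cite{MRS}. It requires the Spectral Property too, together with a full spectral analysis of a non self adjoint operator.

\subsection{Statement of the result}

We give a short and self contained proof of the main theorem of \cite{MRS}.

\begin{Thm}[Stable self similar blow up, \cite{MRS}]\label{main}
Let $1\le N\le5$. There is $p^*>p_c$ such that to each $p\in(p_c,p^*)$ correspond numbers $\delta=\delta(p)>0$ and $b^*=b^*(p)>0$ with
\begin{equation}\label{law}
\sigma_c=e^{-\frac{\pi}{b^*}(1+\delta)},\qquad \lim_{p\to p_c}\delta(p)=0,
\end{equation}
and a nonempty open set $\mathcal O\subset H^1$ with the following properties. For $u_0\in\mathcal O$, the solution of \eqref{nls} blows up at a finite time $T$, and on $[0,T)$,
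\begin{equation}\label{thmdec}
u(t,x)=\frac{e^{i\gamma(t)}}{\lambda(t)^{\frac2{p-1}}}\big(Q_p+\tilde\e(t)\big)\Big(\frac{x-x(t)}{\lambda(t)}\Big),\qquad \tilde\e(t)\in H^1,\quad\|\nabla\tilde\e(t)\|_{L^2}\le\delta .
\end{equation}
The center $x(t)$ has a limit $x(T)\in\R^N$ as $t\to T$, and
\begin{equation}\label{speed}
(1-\delta)\sqrt{2b^*}\le\frac{\lambda(t)}{\sqrt{T-t}}\le(1+\delta)\sqrt{2b^*},\qquad 0\le t<T .
\end{equation}
There is $u^*$ such that $u(t)\to u^*$ in $H^\sigma$ as $t\to T$ for every $0\le\sigma<\sigma_c$. It satisfies
\begin{equation}\label{sing}
(1-\delta)\|Q\|_{L^2}^2\le\frac1{R^{2\sigma_c}}\int_{|x-x(T)|\le R}|u^*|^2\le(1+\delta)\|Q\|_{L^2}^2,\qquad 0<R<1,
\end{equation}
and $u^*\notin\dot H^{\sigma_c}$.
\end{Thm}

\noindent{\it Comments on Theorem \ref{main}.}

\smallskip\noindent
{\it 1. Inputs.} Besides textbook analysis, the proof uses the Cauchy theory, the uniqueness of $Q_p$, \eqref{kernel} and the Spectral Property. All of these are also inputs of \cite{MRS}. In particular, for $N\ge2$ we rely on the numerically assisted Spectral Property exactly as \cite{MRS} does. In the statement of \cite{MRS} the ball in \eqref{sing} is written $|x|\le R$; as in the proof there, it is to be centered at the blow up point.

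\smallskip\noindent
{\it 2. What is simpler.} None of the five tools of \cite{MRS} listed above is needed. We use one crude profile, for which we only prove upper bounds on the tail, one virial estimate and one mass identity. All the dynamical estimates are energy estimates. The new points are the functional of Proposition \ref{propmass} and the use of Lemma \ref{tunnel} to bound the loss of mass from below. We do not recover the asymptotic stability of \cite{Li3}.

\smallskip\noindent
{\it 3. What is borrowed.} The modulation theory and the local virial estimate come from \cite{MR1,MR2}. The idea of trapping $b$ between a virial estimate and a mass estimate comes from \cite{MR4,MRS}, and the last step of Section \ref{secthm} is adapted from \cite{MR5,MRS}. The profile with a capped potential is that of Perelman \cite{P}. The damping of norms above scaling is used in \cite{RS,MRS,Li1}, and frequency truncated conservation laws are familiar from the $I$-method \cite{CKSTT}. Testing against a truncated non decaying solution of the linear equation is analogous to the treatment of the Fermi golden rule by Kowalczyk and Martel \cite{KM}.

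\subsection{Strategy of the proof}

We write the solution in rescaled variables as $Q_b+\e$, with $-\lambda\lambda_t\approx b$ and $ds=\lambda^{-2}dt$. The task is to keep $\e$ small and $\Gamma_b=e^{-\pi/b}$ close to $\sigma_c$ on a logarithmic scale.

\step{1}{The virial estimate}
The profile solves the $L^2$ critical self similar equation up to an error $\Psi_b$ which is at most about $\Gamma_b^{1/2}$. The local virial estimate then reads $b_s\ge c(\sigma_c+\|\e\|_X^2)-\Gamma_b^{1-4\eta}$, with $\eta$ small. It prevents $b$ from becoming too small.

\step{2}{The truncated mass}
In Fourier variables the linear self similar flow transports mass toward $\xi=0$. We remove from the mass the contribution of the frequencies $|\xi|\lesssim1/A$ of $\e$, using the weight $\min(1,|A\xi|^{1/2})$. The resulting quantity $M_A$ dissipates the low frequencies of $\e$, while step 1 dissipates the others. With $A$ a negative power of $b$, this bounds $\e$ in $\dot H^{1/4}\cap\dot H^1$, which controls all the nonlinear terms.

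\step{3}{The loss of mass}
The linear self similar operator annihilates a function $Z_b$ whose Fourier transform is elementary. Stirling's formula shows that the pairing of $\Psi_b$ with $Z_b$ is at least $c\,b^{1/2}\Gamma_b^{1/2}$. Testing the equation against a truncation of $Z_b$, we find that $\e$ must carry mass at frequency $1/A$, where $A$ is now exponentially large. So $M_A$ loses mass at a rate at least $c\,\Gamma_b$, and it gains mass at a rate $O(\sigma_c)$. This prevents $b$ from becoming too large.

\medskip
Section \ref{sec2} constructs the profiles and the set $\mathcal O$. Section \ref{sec3} proves the two monotonicity formulae. Section \ref{sec4} closes the bootstrap and proves Theorem \ref{main}.

\medskip\noindent{\bf Notations.} We fix $0<\eta\le\frac1{200}$ until the last step of the paper. Constants may depend on $N$ and $\eta$, and $o(1)$ denotes a quantity which tends to $0$ as $(b,p)\to(0,p_c)$, uniformly in everything else. The Fourier transform is unitary, and $\la y\ra=(1+|y|^2)^{1/2}$. We set
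$$F(z)=|z|^{p-1}z,\qquad K_b=-\Delta+1-ibD,\qquad \Gamma_b=e^{-\pi/b},\qquad\psi_b=\Gamma_b^{\frac12-2\eta}.$$
Primes on $F$ and $E$ denote real differentials, so $E'(f)=-\Delta f-F(f)$. The operator $D$ is antisymmetric and $\widehat{Df}=-D\hat f$. We have $\frac95<p<6$, and $\alpha=\frac N2-\frac N{p+1}$ lies in $(\frac13,\frac34)$. With $\|f\|_*^2=\|f\|_{\dot H^{1/4}}^2+\|\nabla f\|_{L^2}^2$, the Hardy and Sobolev inequalities give
\begin{equation}\label{sob}
\|\la y\ra^{-2}f\|_{H^1}\lesssim\|f\|_X\lesssim\|f\|_*,\qquad\|f\|_{L^{p+1}}\lesssim\|f\|_{\dot H^\alpha}\lesssim\|f\|_* .
\end{equation}
By duality $L^q\subset\dot H^{-\alpha}\subset H^{-1}$, where $q=\frac{p+1}p$. Finally, for $A\ge2$,
$$\cD_A(f)=\int_{|\xi|<1/A}|A\xi|^{\frac12}|\hat f(\xi)|^2d\xi .$$

\section{The profiles and the set of initial data}\label{sec2}

\subsection{Approximate self similar profiles}

A direct computation gives
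\begin{equation}\label{conj}
K_b\big(e^{-ib|y|^2/4}f\big)=e^{-ib|y|^2/4}\Big(-\Delta+1-\frac{b^2|y|^2}4\Big)f .
\end{equation}
We cap the potential just before the turning point $|y|=2/b$. Fix a radial $V\in C_c^\infty(\R^N)$ with $0\le V(y)\le\min(\frac{|y|^2}4,1-\eta)$, and $V(y)=\frac{|y|^2}4$ for $|y|\le2\sqrt{1-2\eta}$. Let $V_b(y)=V(by)$ and $R_b=\frac2b\sqrt{1-2\eta}$. The dependence of the profiles on $p$ is not displayed.

\begin{Prop}[The profiles $Q_b$]\label{profile}
For $(b,p)$ near $(0,p_c)$ there is a smooth positive radial solution $P_b$ of
\begin{equation}\label{eqP}
-\Delta P_b+(1-V_b)P_b=P_b^p
\end{equation}
such that $Q_b=e^{-ib|y|^2/4}P_b$ has the following properties.

\noindent(i) Regularity: for every $k$, the map $(b,p)\mapsto\la y\ra^kQ_b\in H^2$ is $C^1$. At $b=0$ we have $Q_b=Q_p$ and $\partial_bQ_b=-\frac i4|y|^2Q_p$. Moreover,
\begin{equation}\label{harnack}
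|\nabla P_b|+|\nabla^2P_b|\lesssim P_b\lesssim e^{-\eta|y|}.
\end{equation}
(ii) Tails: for $b>0$,
\begin{equation}\label{tails}
P_b\lesssim\Gamma_b^{\frac18}e^{-\eta(|y|-\frac1{2b})}\ \text{ if }|y|\ge\tfrac1{2b},\qquad P_b\lesssim\Gamma_b^{\frac12-\eta}e^{-\eta(|y|-R_b)}\ \text{ if }|y|\ge R_b .
\end{equation}
(iii) Error and invariants: for $b>0$, let
\begin{equation}\label{defPsi}
\Psi_b=K_bQ_b-F(Q_b)=E'(Q_b)+(1-ibD)Q_b,\qquad J(b)=\|Q_b\|_{L^2}^2+2E(Q_b),
\end{equation}
and $\omega=\frac14\|yQ\|_{L^2}^2$. Then for every $k$,
\begin{gather}
\|\la y\ra^k\Psi_b\|_{H^1}=o(\psi_b),\qquad E(Q_b)=O(\sigma_c)+o(\psi_b),\label{Psi}\\
(\partial_bQ_b,iDQ_b)=\omega+o(1),\qquad J'(b)=(2\omega+o(1))\,b .\label{J}
\end{gather}
\end{Prop}

\begin{proof}
\leavevmode
\step{1}{Construction}
Let $\mathcal C_\kappa$ be the space of real radial continuous functions with $\sup e^{\kappa|y|}|f|<\infty$, and let $G_b=(-\Delta+1-V_b)^{-1}$. By the maximum principle, $G_b$ preserves positivity and $|G_bf|\le(-\Delta+\eta)^{-1}|f|$. So $G_b$ is bounded on $\mathcal C_\kappa$ for $0<\kappa<\sqrt\eta$, uniformly in $b\in\R$. Since $|\partial_b^jV_b|\lesssim|y|^j$, the identity $G_b-G_{b'}=G_b(V_b-V_{b'})G_{b'}$ shows that $G_b$ is $C^1$ in $b$ as an operator from $\mathcal C_{3\eta/2}$ to $\mathcal C_\eta$. The map $(p,P)\mapsto P_+^p$ is $C^1$ from $(\frac74,6)\times\mathcal C_\eta$ to $\mathcal C_{3\eta/2}$. Hence
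$$(b,p,P)\mapsto P-G_b(P_+^p)\in\mathcal C_\eta$$
is $C^1$, and it vanishes at $(0,p_c,Q)$. Its differential in $P$ at this point is $1-p_cG_0Q^{p_c-1}$. This is a compact perturbation of the identity, and it is injective because $L_+$ has no radial kernel.

The implicit function theorem gives a $C^1$ family of solutions $P_b\in\mathcal C_\eta$, even in $b$. They are positive, hence smooth, and $P_0=Q_p$ by uniqueness of the ground state. The $C^1$ dependence in weighted $H^2$ follows from $P_b=(1-\Delta)^{-1}(V_bP_b+P_b^p)$.

We have $\Delta P_b=U_bP_b$, where $U_b=1-V_b-P_b^{p-1}$ is uniformly bounded. The Harnack inequality and the interior gradient estimate on unit balls \cite{GT} give $|\nabla P_b|\lesssim P_b$. Then $U_b$ is uniformly Lipschitz, and the Schauder estimate gives $|\nabla^2P_b|\lesssim P_b$. This proves (i).

\step{2}{Decay}
Let $\theta(r)=\int_0^r(1-\frac\eta2-V_b)^{1/2}$, so that $\theta'\ge\eta$ and $|\theta''|\lesssim b$. Choose $r_0$, independent of $(b,p)$, such that $P_b^{p-1}\le\frac\eta4$ for $|y|\ge r_0$. In this region $U_b>0$ and
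$$(-\Delta+U_b)e^{-\theta}\ge(U_b-\theta'^2+\theta'')e^{-\theta}\ge\big(\tfrac\eta4-Cb\big)e^{-\theta}\ge0 .$$
By the maximum principle, $P_b\lesssim e^{-\theta(|y|)}$. Now \eqref{tails} follows from $\theta(\frac1{2b})\ge\frac{0.48}b\ge\frac\pi{8b}$ and
$$\theta(R_b)\ge\int_0^{R_b}\Big(1-2\eta-\frac{b^2r^2}4\Big)^{\frac12}dr=(1-2\eta)\frac\pi{2b}.$$

\step{3}{Error and invariants}
By \eqref{conj} and \eqref{eqP}, $\Psi_b=(V_b-\frac14b^2|y|^2)Q_b$ is supported in $|y|\ge R_b$. So the bound on $\Psi_b$ follows from \eqref{harnack} and \eqref{tails}. Integration by parts gives the Pohozaev identity
\begin{equation}\label{poho}
2E(f)-(E'(f),Df)=\sigma_c\frac{p-1}{p+1}\int|f|^{p+1}.
\end{equation}
Since $(E'(Q_b),DQ_b)=(\Psi_b,DQ_b)$, it yields the bound on $E(Q_b)$. Finally, (i) shows that $(\partial_bQ_b,iDQ_b)$ tends to $-\frac14(|y|^2Q,DQ)=\omega$, and $J'(b)=2(ibDQ_b+\Psi_b,\partial_bQ_b)$ by \eqref{defPsi}.
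\end{proof}

\subsection{The tunnelling amplitude}

For $b>0$, let $Z_b$ be the tempered distribution defined by
\begin{equation}\label{defZ}
\hat Z_b(\xi)=|\xi|^{-\frac N2}\exp\Big(\frac ib\Big(\frac{|\xi|^2}2+\log|\xi|\Big)\Big),\qquad\text{so that}\qquad D\hat Z_b=\frac ib(1+|\xi|^2)\hat Z_b .
\end{equation}
For $A\ge2$, let $0\le\chi_A\le1$ be smooth, equal to $1$ for $\frac1A\le|\xi|\le A$, supported in $\frac1{2A}\le|\xi|\le2A$, and such that $|\xi\cdot\nabla\chi_A|\lesssim1$. We introduce the complex linear forms
$$\ell(f)=\int\hat f\,\overline{\hat Z_b},\qquad \ell_A(f)=\int\chi_A\hat f\,\overline{\hat Z_b},$$
and the norm $\|f\|_Y=\|f\|_{L^1}+\|\nabla f\|_{L^2}$.

\begin{Lemma}[Pairing with $Z_b$]\label{tunnel}
The following holds for $b>0$ small and $p$ near $p_c$.

\noindent(i) Truncation: for $f\in H^1$ ($f\in H^{-1}$ in the first bound of \eqref{l2}),
\begin{gather}
|\ell(f)|\lesssim\|f\|_Y,\qquad|\ell(f)-\ell_A(f)|\lesssim A^{-\frac12}\|f\|_Y,\label{l1}\\
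|\ell_A(f)|\lesssim A\|f\|_{H^{-1}},\qquad|\ell_A(f)|+|\ell_A(\nabla f)|+|\ell_A(Df)|\lesssim b^{-1}A\|f\|_*,\label{l2}\\
|\ell_A(K_bf)|\lesssim b\,\cD_A(f)^{\frac12}+A^{-1}\|\nabla f\|_{L^2}.\label{l3}
\end{gather}
(ii) Localized functions: if $|f|+|\nabla f|\le P_b^{1/2}g$, then $\|f\|_Y\lesssim\|g\|_{L^2}$ and $|\ell(f)|\lesssim\Gamma_b^{\frac1{20}}\|g\|_{L^2}$.

\noindent(iii) Non degeneracy: $|\ell(\Psi_b)|\gtrsim b^{\frac12}\Gamma_b^{\frac12}$.
\end{Lemma}

\begin{proof}
\leavevmode
\step{1}{Proof of (i)}
The $L^2$ norm of $\hat Z_b$ on a dyadic shell is a constant. So \eqref{l1} and \eqref{l2} follow from $\|\hat f\|_{L^\infty}\lesssim\|f\|_{L^1}$ and the Cauchy--Schwarz inequality on each shell. For $\ell_A(Df)$ we first integrate by parts and use $|D(\chi_A\hat Z_b)|\lesssim b^{-1}(1+|\xi|^2)|\xi|^{-N/2}$. Next, $\widehat{K_bf}=(1+|\xi|^2+ibD)\hat f$, so \eqref{defZ} gives
$$\ell_A(K_bf)=-ib\int(\xi\cdot\nabla\chi_A)\,\hat f\,\overline{\hat Z_b}.$$
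The two shells on which $\nabla\chi_A\ne0$ give the two terms of \eqref{l3}.

\step{2}{The function $Z_b$ near the origin}
By \eqref{defZ}, $K_bZ_b=0$. So $Z_b$ is a smooth radial function, and $\ell(f)=\int f\overline{Z_b}$ for compactly supported $f\in H^1$. Let $\nu=\frac N4+\frac i{2b}$ and let $\mathbf\Gamma$ be Euler's function. In polar coordinates,
$$Z_b(0)=\lim_{\tau\downarrow0}(e^{\tau\Delta}Z_b)(0)=c_N\lim_{\tau\downarrow0}\int_0^\infty r^{2\nu-1}e^{-(\tau-\frac i{2b})r^2}dr=\frac{c_N}2\,\mathbf\Gamma(\nu)\,(2b)^\nu e^{i\pi\nu/2},$$
with $c_N>0$. Stirling's formula gives $|\mathbf\Gamma(\nu)|\sim\sqrt{2\pi}\,(2b)^{\frac12-\frac N4}e^{-\frac\pi{4b}}$, and hence
\begin{equation}\label{Z0}
b^{\frac12}\Gamma_b^{\frac12}\lesssim|Z_b(0)|\lesssim b^{\frac12}\Gamma_b^{\frac12}.
\end{equation}
By \eqref{conj}, $Z_b=Z_b(0)e^{-ib|y|^2/4}\zeta(|y|)$, where $\zeta$ is the real solution of
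$$\zeta''+\frac{N-1}r\zeta'=\Big(1-\frac{b^2r^2}4\Big)\zeta,\qquad\zeta(0)=1,\quad\zeta'(0)=0 .$$
On $[0,\frac2b]$ we have $\zeta'\ge0$ and $\zeta''\le\zeta$, so $1\le\zeta\le e^r$. As $\frac\pi2-1>\frac\pi6$, it follows that $|Z_b|\lesssim\Gamma_b^{1/6}$ for $|y|\le\frac1b$.

\step{3}{Proof of (ii) and (iii)}
The first bound in (ii) follows from \eqref{harnack}. Let $\chi$ be a cut-off with $|\nabla\chi|\le1$, equal to $1$ for $|y|\le\frac1{2b}$ and to $0$ for $|y|\ge\frac1b$. Then $|\ell(\chi f)|\lesssim\Gamma_b^{1/6}\|f\|_{L^1}$, while $\|(1-\chi)f\|_Y\lesssim b^{-C}\Gamma_b^{1/16}\|g\|_{L^2}$ by \eqref{tails}. This proves (ii).

We have $K_bQ_b=\Psi_b+F(Q_b)\in Y$. Letting $A\to\infty$ in \eqref{l3} gives $\ell(K_bQ_b)=0$, that is, $\ell(\Psi_b)=-\ell(F(Q_b))$. Now take $0\le\chi\le1$ with $|\nabla\chi|\le1$, equal to $1$ for $|y|\le R_b$ and to $0$ for $|y|\ge\frac2b$. The quadratic phases of $F(Q_b)$ and $\overline{Z_b}$ cancel, and $\zeta\ge1$ on the support of $\chi$. Thus
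$$|\ell(\chi F(Q_b))|=|Z_b(0)|\int\chi P_b^p\zeta\gtrsim|Z_b(0)| .$$
On the other hand, $\|(1-\chi)F(Q_b)\|_Y\lesssim b^{-C}\Gamma_b^{p(\frac12-\eta)}\lesssim\Gamma_b^{3/4}$ by \eqref{tails}. With \eqref{l1} and \eqref{Z0}, this proves (iii).
\end{proof}

\subsection{The bootstrap regime}

Define $\beta$ and $b_-<\beta<b_+$ by
$$\Gamma_\beta=\sigma_c,\qquad b_\pm=\frac\beta{1\mp5\eta},\qquad\text{so that}\qquad\Gamma_{b_\pm}=\sigma_c^{1\mp5\eta}.$$
We abbreviate $\Gamma_+=\Gamma_{b_+}$ and $\psi_+=\psi_{b_+}$. From now on $b\in[b_-,b_+]$, so $o(1)$ refers to the limit $p\to p_c$. Since $\eta\le\frac1{200}$,
\begin{equation}\label{sizes}
\sigma_c^{0.51}\le\psi_b\le\psi_+\le\Gamma_+^{\frac12-3\eta}\le\sigma_c^{0.47},\qquad\psi_{b_-}^2=o(\sigma_c),\qquad\sigma_c=o(\Gamma_+),\qquad\Gamma_+\le\psi_+^2 .
\end{equation}

\begin{Definition}[The set $\mathcal O$]
We let $\mathcal O$ be the set of $u_0\in H^1$ such that
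$$\|u_0-Q_\beta\|_*<\psi_\beta,\qquad|E(u_0)|+\Big|{\rm Im}\int\nabla u_0\,\overline{u_0}\Big|<\sigma_c^2 .$$
\end{Definition}

This set is open in $H^1$. It is not empty: the radial function $\kappa Q_\beta$ has zero momentum, and it has zero energy for some $\kappa=1+o(\psi_\beta)$, by \eqref{Psi} and because $(E'(Q_\beta),Q_\beta)\to-\|Q\|_{L^2}^2$.

Let $u_0\in\mathcal O$. We look for a decomposition
\begin{equation}\label{dec}
u(t,x)=\frac{e^{i\gamma(t)}}{\lambda(t)^{\frac2{p-1}}}\,v\Big(t,\frac{x-x(t)}{\lambda(t)}\Big),\qquad v=Q_{b(t)}+\e,
\end{equation}
subject to
\begin{equation}\label{orth}
(\e,DQ)=(\e,y_jQ)=(\e,iD^2Q)=(\e,iDQ_b)=0,\qquad1\le j\le N .
\end{equation}
At $(b,p)=(0,p_c)$, the parameters move the profile in the directions $DQ$, $\partial_jQ$, $iQ$, $-\frac i4|y|^2Q$. The matrix of their products with $DQ$, $y_jQ$, $iD^2Q$, $iDQ$ is triangular, with diagonal entries
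\begin{equation}\label{jac}
\|DQ\|_{L^2}^2,\qquad-\tfrac12\|Q\|_{L^2}^2,\qquad-\|DQ\|_{L^2}^2,\qquad\omega .
\end{equation}
So the implicit function theorem provides $C^1$ parameters satisfying \eqref{orth} near $t=0$, and continues them as long as $b$ and $\|\e\|_*$ are small. Initially,
\begin{equation}\label{init}
|\lambda(0)-1|+|b(0)-\beta|+\|\e(0)\|_*\lesssim\psi_\beta\le\psi_+ .
\end{equation}

\begin{Prop}[Bootstrap]\label{boot}
Let $p$ be close enough to $p_c$. Assume that \eqref{dec} and \eqref{orth} hold on $[0,t_1]\subset[0,T)$, with
\begin{equation}\label{hyp}
b_-\le b\le b_+,\qquad\|\e\|_*\le\sigma_c^{0.45}.
\end{equation}
Then, on $[0,t_1]$,
\begin{equation}\label{concl}
b_-<b<b_+,\qquad\|\e\|_*\le\mu:=\Gamma_+^{\frac12-3\eta}.
\end{equation}
\end{Prop}

By \eqref{sizes}, this strictly improves \eqref{hyp}. The exponent in \eqref{hyp} is chosen so that
\begin{equation}\label{negl}
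\|\e\|_*^{3/2}+\sigma_c=o(\psi_b),\qquad\|\e\|_*^{5/2}=o(\sigma_c).
\end{equation}

\section{Monotonicity formulae in the self similar regime}\label{sec3}

Throughout this section we work under the assumptions of Proposition \ref{boot}, and we set
$$\rho=\|\e\|_X+\psi_b .$$
We often replace $Q_b$ by $Q$ and $p$ by $p_c$ in a localized linear or quadratic form in $\e$. By Proposition \ref{profile}(i) and \eqref{sob}, this costs $o(\|\e\|_X)$ or $o(\|\e\|_X^2)$ respectively.

\subsection{Modulation estimates}

Let $s=\int_0^t\lambda^{-2}$ and
$$a=(a_1,a_2,a_3)=\Big(\frac{\lambda_s}\lambda+b,\ \gamma_s-1,\ \frac{x_s}\lambda\Big),\qquad\cM=a_1D-ia_2+a_3\cdot\nabla-\sigma_c\frac{\lambda_s}\lambda .$$
Equation \eqref{nls} becomes
\begin{equation}\label{eqv}
v_s=-i\big(K_bv-F(v)\big)+\cM v,
\end{equation}
or equivalently
\begin{equation}\label{eqe}
\e_s=-iK_b\e+\cM\e+S,\qquad S=-i\Psi_b+i\big(F(v)-F(Q_b)\big)+\cM Q_b-b_s\partial_bQ_b .
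\end{equation}
These equations may be tested against any $\phi$ with $\la y\ra\phi\in H^1$, because $u\in C(H^1)\cap C^1(H^{-1})$.

We record three Taylor bounds, for $z\ne0$. Each is checked separately for $|h|\le\frac12|z|$ and for $|h|\ge\frac12|z|$, using $p>\frac95$:
\begin{align}
|F(z+h)-F(z)-F'(z)h|&\lesssim(|z|+|h|)^{p-\frac32}|h|^{\frac32},\label{T1}\\
\Big|\tfrac{|z+h|^{p+1}-|z|^{p+1}}{p+1}-{\rm Re}\big[\big(F(z)+\tfrac12F'(z)h\big)\bar h\big]\Big|&\lesssim(|z|+|h|)^{p-\frac32}|h|^{\frac52},\label{T2}\\
\big|F(z+h)-F(z)-F'(z)h-\tfrac12F''(z)(h,h)\big|&\lesssim|z|^{-\frac34}(|z|+|h|)^{p-\frac74}|h|^{\frac52}.\label{T3}
\end{align}
In particular, by H\"older's inequality, \eqref{sob} and \eqref{negl},
\begin{equation}\label{nl}
\|F'(Q_b)\e\|_{L^q}\lesssim\|\e\|_X,\qquad\|F(v)-F(Q_b)-F'(Q_b)\e\|_{L^q}\lesssim\|\e\|_*^{3/2}=o(\psi_b).
\end{equation}

\begin{Lemma}[Modulation]\label{lemmod}
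We have
\begin{gather}
|a|+|b_s|+\|S\|_{L^q}\lesssim\rho,\qquad\Pi(\e)+|a_3|=o(\rho),\qquad|E(v)|\lesssim\sigma_c^2,\label{mod}\\
2(Q_b,\e)-2E(Q_b)=(E''(Q_b)\e,\e)+o(\rho^2+\sigma_c).\label{energy}
\end{gather}
\end{Lemma}

\begin{proof}
\leavevmode
\step{1}{The parameters}
Let $\phi$ be one of the test functions in \eqref{orth}. Differentiate $(\e,\phi)=0$ and use \eqref{eqe}, \eqref{Psi}, \eqref{nl}:
\begin{equation}\label{system}
\Big(a_1DQ+a_3\cdot\nabla Q-ia_2Q+\tfrac i4b_s|y|^2Q,\ \phi\Big)=\big(iK_b\e-iF'(Q_b)\e,\ \phi\big)+o(|a|+|b_s|+\psi_b).
\end{equation}
The first term on the right is $O(\|\e\|_X)$. By \eqref{jac} the system is invertible, so $|a|+|b_s|\lesssim\rho$. The bound on $S$ follows from \eqref{Psi} and \eqref{nl}. In particular $-\lambda_s/\lambda=(1+o(1))b>0$, so $\lambda\le\lambda(0)\le2$.

\step{2}{The conservation laws}
The energy and momentum of $v$ are those of $u_0$ multiplied by $\lambda^{2-2\sigma_c}$ and $\lambda^{1-2\sigma_c}$, so both are $O(\sigma_c^2)$. By \eqref{T2},
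$$E(v)=E(Q_b)+(E'(Q_b),\e)+\tfrac12(E''(Q_b)\e,\e)+O(\|\e\|_*^{5/2}).$$
By \eqref{defPsi} and \eqref{orth}, $(E'(Q_b),\e)=(\Psi_b-Q_b,\e)$. This proves \eqref{energy}, and with \eqref{Psi} it gives $(Q_b,\e)=o(\rho)$. Since $Q_b$ is radial, the momentum of $v$ equals $-2(\e,i\nabla Q_b)+O(\|\e\|^2_{\dot H^{1/2}})$, so $(\e,i\nabla Q_b)=o(\rho)$. Together with \eqref{orth}, these bounds give $\Pi(\e)=o(\rho)$. Finally, take $\phi=y_jQ$ in \eqref{system}. Since $L_-(y_jQ)=-2\partial_jQ$, we get $|a_3|\lesssim|(\e,i\nabla Q)|+o(\rho)=o(\rho)$.
\end{proof}

\subsection{The local virial estimate}

\begin{Prop}[Local virial estimate]\label{propvir}
There are $c,C>0$ such that
\begin{equation}\label{vir}
c\big(\sigma_c+\|\e\|_X^2\big)-\psi_b^2\le b_s\le C(\sigma_c+\rho^2).
\end{equation}
\end{Prop}

\begin{proof}
\leavevmode
\step{1}{The identity}
Differentiate $(\e,iDQ_b)=0$. By \eqref{J} and \eqref{eqv},
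$$(\omega+o(1))\,b_s=(v_s,iDQ_b)=-\big(K_bv-F(v),DQ_b\big)+(\cM v,iDQ_b).$$
By antisymmetry of $D$ and parity, $(\cM Q_b,iDQ_b)=-\sigma_c\frac{\lambda_s}\lambda(Q_b,iDQ_b)=o(\sigma_c)$. By \eqref{orth} and \eqref{mod},
$$(\cM\e,iDQ_b)=-a_1(\e,iD^2Q_b)-a_2(\e,DQ_b)-a_3\cdot(\e,i\nabla DQ_b)=o(\rho^2).$$
We write $K_bv-F(v)=E'(v)+(1-ibD)v$ and add $2E(v)=O(\sigma_c^2)$. This gives
\begin{equation}\label{virid}
(\omega+o(1))\,b_s=\mathcal G(\e)+o(\rho^2+\sigma_c),
\end{equation}
where
$$\mathcal G(\e)=2E(Q_b+\e)-\big(E'(Q_b+\e),DQ_b\big)-\big(\e,D(1-ibD)Q_b\big).$$

\step{2}{Expansion of $\mathcal G$}
By \eqref{poho}, the constant term is $\mathcal G(0)=(c_0+o(1))\sigma_c$, with $c_0=\frac{p_c-1}{p_c+1}\int Q^{p_c+1}>0$.

Differentiating \eqref{poho} in $f$ gives $2E'(f)-E''(f)Df=\sigma_c(p-1)F(f)-DE'(f)$. Hence, by \eqref{defPsi} and \eqref{Psi}, the linear term is
$$\big(\e,\ \sigma_c(p-1)F(Q_b)-D\Psi_b\big)=o(\rho^2).$$

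The quadratic term is
$$\|\nabla\e\|_{L^2}^2-(F'(Q_b)\e,\e)+\tfrac12\big(F''(Q_b)(\e,\e),DQ_b\big).$$
By \eqref{harnack}, $|DQ_b|\lesssim\la y\ra^2P_b$. So the coefficients of the last two terms are $O(e^{-\eta|y|/2})$, and they converge locally uniformly as $(b,p)\to(0,p_c)$. Up to $o(\rho^2)$, and with $\e=\e_1+i\e_2$, the quadratic term therefore equals
$$\|\nabla\e\|_{L^2}^2+\int\Big(\frac2NQ^{p_c-2}DQ-Q^{p_c-1}\Big)\big(p_c\e_1^2+\e_2^2\big)=H(\e).$$

By \eqref{T2}, \eqref{T3} and H\"older's inequality, the remainder is bounded by a constant times
$$\int(P_b+|\e|)^{p-\frac32}|\e|^{\frac52}+\int\la y\ra^2P_b^{\frac14}(P_b+|\e|)^{p-\frac74}|\e|^{\frac52}\lesssim\|\e\|_{L^{p+1}}^{5/2}=o(\sigma_c).$$
Thus \eqref{virid} becomes $(\omega+o(1))b_s=c_0\sigma_c+H(\e)+o(\rho^2+\sigma_c)$. We conclude by \eqref{coer} and $\Pi(\e)=o(\rho)$.
\end{proof}

\subsection{The frequency truncated mass}

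Let $A$ be a constant with $\beta^{-1}\le A\le\sigma_c^{-1}$. We set $m_A(\xi)=\min(1,|A\xi|^{1/2})$ and
$$M_A=\|v\|_{L^2}^2-\int(1-m_A)|\hat\e|^2=\|Q_b\|_{L^2}^2+2(Q_b,\e)+\int m_A|\hat\e|^2 .$$
The associated norm $\|\e\|_A^2=\|\nabla\e\|_{L^2}^2+\int m_A|\hat\e|^2$ satisfies
\begin{equation}\label{norms}
\|\e\|_*^2\lesssim\|\e\|_A^2\lesssim A^{\frac12}\|\e\|_*^2,\qquad\|\e\|_A^2\lesssim A^2\big(\|\e\|_X^2+\cD_A(\e)\big).
\end{equation}
Since $\alpha\ge\frac13$, we also have
\begin{equation}\label{low}
\int_{|\xi|<1/A}|\xi|^{2\alpha}|\hat\e|^2\le A^{-\frac23}\cD_A(\e).
\end{equation}

\begin{Prop}[Monotonicity of the truncated mass]\label{propmass}
We have
\begin{equation}\label{mass}
(M_A)_s\le-\frac b4\cD_A(\e)+Cb\,\sigma_c+Cb^{-1}A^{-\frac23}\rho^2 .
\end{equation}
Moreover, $W_A=M_A-J(b)$ satisfies
\begin{equation}\label{W}
c\|\e\|_A^2-C\psi_+^2\le W_A\le C\big(\|\e\|_A^2+\psi_+^2\big).
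\end{equation}
\end{Prop}

\begin{proof}
\leavevmode
\step{1}{Proof of \eqref{mass}}
Let $\tilde u$ and $\tilde S$ be obtained from $\e$ and $S$ by the transformation which maps $v$ to $u$ in \eqref{dec}. Then $\tilde u\in C(H^1)\cap C^1(H^{-1})$, and \eqref{eqe} says that $\tilde u_t=i\Delta\tilde u+\lambda^{-2}\tilde S$. By conservation of mass,
$$\lambda^{2\sigma_c}M_A=\|u_0\|_{L^2}^2-\int\big(1-m_A(\lambda\xi)\big)\,|\hat{\tilde u}(\xi)|^2d\xi .$$
We differentiate this identity. The term $i\Delta\tilde u$ does not contribute, and $\xi\cdot\nabla m_A=\frac12m_A\mathbf 1_{|\xi|<1/A}$ almost everywhere. We obtain
$$(M_A)_s=\frac{\lambda_s}\lambda\Big(\frac12\cD_A(\e)-2\sigma_cM_A\Big)-2\big((1-m_A)\hat\e,\hat S\big).$$
Here $\lambda_s/\lambda=-(1+o(1))b$, and $|M_A|\lesssim1$ by \eqref{norms} and \eqref{hyp}. By \eqref{low} and \eqref{mod}, the last term is bounded by a constant times
$$A^{-\frac13}\cD_A(\e)^{\frac12}\|S\|_{\dot H^{-\alpha}}\lesssim A^{-\frac13}\cD_A(\e)^{\frac12}\rho .$$
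Young's inequality gives \eqref{mass}.

\step{2}{Proof of \eqref{W}}
By \eqref{energy} and the definition of $J$,
$$W_A=\|\e\|_A^2-(F'(Q_b)\e,\e)+o(\rho^2+\sigma_c).$$
Since $\rho^2+\sigma_c\lesssim\|\e\|_A^2+\psi_+^2$, the upper bound follows. For the lower bound, write $\e=\e^l+\e^h$, where $\e^l$ contains the frequencies $|\xi|<1/A$. Then $\|\e\|_A^2=\|\e^l\|_A^2+\|\e^h\|_{H^1}^2$, and $\|\e^l\|_{L^{p+1}}=o(\|\e\|_A)$ by \eqref{low}. Hence
$$W_A=\|\e^l\|_A^2+B(\e^h)+o(\|\e\|_A^2+\psi_+^2),\qquad\Pi(\e^h)=o(\|\e\|_A+\psi_+),$$
and \eqref{coer} completes the proof.
\end{proof}

\section{Trapping of the self similar regime}\label{sec4}

\subsection{Closing the bootstrap}

\begin{proof}[Proof of Proposition \ref{boot}]
\leavevmode
\step{1}{Control of $\e$}
Take $A=\beta^{-6}$, so that $b^{-1}A^{-2/3}\lesssim b^3$. We combine \eqref{mass}, \eqref{vir} and \eqref{J}, and then use \eqref{norms} and \eqref{W}:
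$$(W_A)_s=(M_A)_s-J'(b)b_s\le-cb\big(\cD_A(\e)+\|\e\|_X^2\big)+Cb\psi_+^2\le b\big(-c'A^{-2}W_A+C'\psi_+^2\big).$$
By \eqref{init}, $W_A(0)\lesssim A^{1/2}\psi_+^2$. Therefore $W_A\le CA^2\psi_+^2$ on the whole interval. By \eqref{W}, $\|\e\|_*\lesssim\beta^{-6}\psi_+=o(\mu)$. This proves the bound on $\e$ in \eqref{concl}. With \eqref{mod} and \eqref{vir}, it also gives
\begin{equation}\label{mu}
\rho+|a|\lesssim\mu,\qquad|b_s|\lesssim\mu^2 .
\end{equation}

\step{2}{Lower bound on $b$}
We have $b(0)>b_-$. At a first time where $b=b_-$ we would have $b_s\le0$. But \eqref{vir} and \eqref{sizes} give $b_s\ge c\sigma_c-\psi_{b_-}^2>0$ at such a time.

\step{3}{Upper bound on $b$}
Suppose that $b(s_1)=b_+$. Let $s_0<s_1$ be the last earlier time at which $b=b_+-\Gamma_+^{2/3}$; it exists by \eqref{init}. On $I=[s_0,s_1]$ we have $|b-b_+|\le\Gamma_+^{2/3}$, and \eqref{mu} shows that $|I|\ge\Gamma_+^{-1/4}$. We now take $A=\Gamma_+^{-1/10}$, and we claim that
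\begin{equation}\label{flux}
\beta\int_I\cD_A(\e)\,ds\gtrsim\Gamma_+|I| .
\end{equation}
Assume \eqref{flux}. Since $\sigma_c=o(\Gamma_+)$ and $A^{-2/3}\mu^2=\Gamma_+^{1+\frac1{15}-6\eta}=o(\beta\,\Gamma_+)$, integration of \eqref{mass} gives $M_A(s_1)<M_A(s_0)$. On the other hand, by \eqref{J}, \eqref{W} and \eqref{norms},
$$M_A(s_1)-M_A(s_0)=J(b_+)-J(b_+-\Gamma_+^{2/3})+O(A^{\frac12}\mu^2)\ge c\beta\,\Gamma_+^{2/3}-C\,\Gamma_+^{0.9}>0 .$$
This is a contradiction.

\smallskip\noindent{\it Proof of \eqref{flux}.} We freeze the profile at $b_+$. Let $w=v-Q_{b_+}$. On $I$ we have $\|w-\e\|_{H^1}\lesssim\Gamma_+^{2/3}$, so $\|w\|_*\lesssim\mu$. The coefficients of $\cM'=\cM+(b_+-b)D$ are $O(\mu)$. By \eqref{eqv} and \eqref{T1},
$$w_s=-i\Psi_{b_+}-iK_{b_+}w+f+\cM'w+r,\qquad f=iF'(Q_{b_+})w+\cM'Q_{b_+},\qquad\|r\|_{H^{-1}}\lesssim\mu^{\frac32}.$$
By \eqref{harnack} and $p-1\ge\frac34$, we have $|f|+|\nabla f|\le P_{b_+}^{1/2}g$, where
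$$g=C\la y\ra^3P_{b_+}^{1/4}\big(|w|+|\nabla w|+\mu\big),\qquad\|g\|_{L^2}\lesssim\mu .$$
Let $\ell$ and $\ell_A$ be the forms of Lemma \ref{tunnel} for $b=b_+$. That lemma and \eqref{Psi} give
\begin{gather*}
|\ell_A(\Psi_{b_+})-\ell(\Psi_{b_+})|+|\ell_A(f)|\lesssim\big(A^{-\frac12}+\Gamma_+^{\frac1{20}}\big)\mu,\qquad|\ell_A(\cM'w+r)|\lesssim\beta^{-1}A\mu^2+A\mu^{\frac32},\\
|\ell_A(K_{b_+}w)|\lesssim\beta\,\cD_A(\e)^{\frac12}+\Gamma_+^{\frac23}+A^{-1}\mu,\qquad|\ell_A(w)|\lesssim\beta^{-1}A\mu\le\beta^{-1}A\,\Gamma_+^{\frac14}\mu\,|I| .
\end{gather*}
In the first three estimates, every term other than $\beta\,\cD_A(\e)^{1/2}$ is $O(\Gamma_+^{1/20}\mu)$. The last bound is $O(\Gamma_+^{1/20}\mu|I|)$. We apply $\ell_A$ to the equation for $w$ and integrate over $I$:
$$|\ell(\Psi_{b_+})|\,|I|\lesssim\beta\int_I\cD_A(\e)^{\frac12}ds+\Gamma_+^{\frac1{20}}\mu\,|I| .$$
Now $\Gamma_+^{1/20}\mu\le\Gamma_+^{0.53}$, whereas $|\ell(\Psi_{b_+})|\gtrsim\beta^{1/2}\Gamma_+^{1/2}$ by Lemma \ref{tunnel}(iii). The last term is therefore absorbed, and the Cauchy--Schwarz inequality gives \eqref{flux}.
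\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{secthm}

Let $u_0\in\mathcal O$. As long as \eqref{hyp} holds, $\|\nabla u\|_{L^2}$ is comparable to $\lambda^{\sigma_c-1}$. So on bounded subintervals away from $T$, the scale $\lambda$ is bounded below and, by \eqref{mod}, the parameters are Lipschitz in $t$. By \eqref{init}, Proposition \ref{boot} and continuity, \eqref{dec}, \eqref{concl} and \eqref{mu} hold on all of $[0,T)$. We first keep $\eta$ fixed, take $p$ close to $p_c$, and prove the theorem with
$$\delta=6\eta,\qquad b^*=(1+\delta)\beta .$$
The identity in \eqref{law} holds by definition of $\beta$. We have $\tilde\e=Q_b-Q_p+\e$, so \eqref{thmdec} follows from Proposition \ref{profile}(i) and \eqref{concl}.

\step{1}{Blow up speed and blow up point}
By \eqref{concl} and \eqref{mu}, $-\lambda\lambda_t=b-a_1$ lies between $(1-\delta)\beta$ and $(1+\delta)\beta$. Hence $T<\infty$. Then $\|\nabla u(t)\|_{L^2}\to\infty$, so $\lambda(t)\to0$, and
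$$(1-\delta)\,2\beta(T-t)\le\lambda(t)^2\le(1+\delta)\,2\beta(T-t).$$
This implies \eqref{speed}, because $(1-\delta)^2(1+\delta)\le1-\delta$. It also shows that $\lambda^{-\kappa}$ is integrable on $[0,T)$ for $\kappa<2$. Since $|x_t|\lesssim\mu/\lambda$, the center converges, and
\begin{equation}\label{center}
|x(t)-x(T)|\le C\mu\beta^{-1}\lambda(t)\le\lambda(t).
\end{equation}

\step{2}{Convergence below scaling}
By \eqref{concl}, $\|u\|_{\dot H^r}\lesssim\lambda^{\sigma_c-r}$ for $\frac14\le r\le1$. Since $(p+1)(\alpha-\sigma_c)=2-2\sigma_c$,
$$\|F(u)\|_{\dot H^{-\alpha}}\lesssim\|u\|_{\dot H^\alpha}^p\lesssim\lambda^{\sigma_c+\alpha-2}.$$
So $\|u_t\|_{H^{-1}}$ is integrable on $[0,T)$, and $u(t)$ has a limit $u^*$ in $H^{-1}$. For $0\le\sigma<\sigma_c$ and $k\ge1$,
$$\Big|\frac d{dt}\int\min(|\xi|,k)^{2\sigma}|\hat u|^2\Big|\le2\|F(u)\|_{\dot H^{-\alpha}}\|u\|_{\dot H^{\alpha+2\sigma}}\lesssim\lambda^{2(\sigma_c-\sigma)-2}.$$
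The right hand side is integrable and independent of $k$. Hence $u(t)$ is bounded in $H^\sigma$ for every $\sigma<\sigma_c$. By interpolation with $H^{-1}$, it converges to $u^*$ in all these spaces.

\step{3}{The singularity of $u^*$}
Let $0\le\chi\le1$ be smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For $0<R<1$, let $\chi_R=\chi\big(\frac{x-x(T)}R\big)$. Equation \eqref{nls} gives
$$\Big|\frac d{dt}\|\chi_Ru\|_{L^2}^2\Big|=4\Big|{\rm Im}\int\chi_R\bar u\,\nabla\chi_R\cdot\nabla u\Big|\lesssim R^{-1}\lambda^{\sigma_c-1}\|\chi_Ru\|_{L^2}.$$
Choose $t$ such that $\lambda(t)=\beta^2R$, and integrate from $t$ to $T$:
$$\big|\,\|\chi_Ru^*\|_{L^2}-\|\chi_Ru(t)\|_{L^2}\big|\lesssim R^{-1}\beta^{-1}\lambda(t)^{1+\sigma_c}=\beta\,\lambda(t)^{\sigma_c}.$$
By \eqref{center}, there is $y_0$ with $|y_0|\le1$ such that
$$\lambda(t)^{-\sigma_c}\|\chi_Ru(t)\|_{L^2}=\big\|\chi(\beta^2(y+y_0))(Q_b+\e)\big\|_{L^2}=\|Q\|_{L^2}+o(1).$$
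Here we used $\|\e\|_{L^2(|y|\le3\beta^{-2})}\lesssim\beta^{-4}\mu$, which follows from \eqref{sob}. As $\beta^{\sigma_c}\to1$, we obtain $R^{-\sigma_c}\|\chi_Ru^*\|_{L^2}=\|Q\|_{L^2}+o(1)$, uniformly in $R$. Since $\chi_{R/2}\le\mathbf 1_{|x-x(T)|\le R}\le\chi_R$ and $2^{\sigma_c}\to1$, this proves \eqref{sing}.

If $u^*$ belonged to $\dot H^{\sigma_c}\subset L^{\frac{2N}{N-2\sigma_c}}$, H\"older's inequality would show that the middle term of \eqref{sing} tends to $0$ with $R$. Hence $u^*\notin\dot H^{\sigma_c}$.

\step{4}{Choice of $\eta$}
For each $\eta_k=\frac1{200k}$, the above holds for $p_c<p<p_k$, and we may assume that $p_k$ decreases strictly to $p_c$. We take $p^*=p_1$ and use $\eta=\eta_k$ for $p_{k+1}\le p<p_k$. Then $\delta(p)\to0$ as $p\to p_c$, and Theorem \ref{main} is proved.\qed

\end{document}
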